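# Saving Critical Nodes from a Random Fire is FPT-Approximable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the firefighting game when the fire spreads at random, as in the independent cascade model of epidemics. There are $k$ firefighters, released in prescribed rounds, and each is placed after observing the fire so far. We assume that every protectable vertex resists the fire on its own with probability at least $\eta$.

We show that, on every directed graph, the expected number of burned vertices can be brought within a factor $1+\varepsilon$ of that of the optimal *adaptive* strategy. The algorithm runs in time $f(k,\varepsilon,\eta)\,n^{O(1)}$ and uses no extra firefighters. The same holds for the probability of losing a critical set, up to an inverse-polynomial additive term. When all protections are made in advance, the time improves to $(k/\varepsilon\eta)^{O(k)}n^{O(1)}$. This gives a parameterized approximation scheme for minimizing an outbreak by deleting $k$ edges, on arbitrary networks with transmission probabilities bounded away from one.

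Finally, we show that the running time cannot be polynomial in either $1/\eta$ or $1/\varepsilon$, under a standard complexity assumption.

## 1 Introduction

The Firefighting game [7] is a model for containing a contagion with few resources. In its classical form the fire crosses every edge that it meets. In the standard models of epidemics and rumors, transmission is random, and a good strategy has to react to what happens. We consider the following version of the game, played on a directed graph with a source $s$.

- Every vertex draws a hidden random set of in-neighbors that are able to ignite it. At time $0$, only $s$ is *burned*.
- Firefighter $i$ is released at the start of a prescribed round $t_i$. Knowing the course of the fire so far, the player places it on an unburned vertex, which is *protected* from then on.
- At the end of each round, an unprotected vertex burns if its hidden set contains a burned vertex.

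The schedule $t_i=i$ gives the usual game with one firefighter per round. The schedule $t_1=\dots=t_k=1$ gives the static problem known as *vaccination* or *influence minimization*.

Choudhari, Dasgupta, Misra and Ramanujan [3] proved that saving a critical set from a deterministic fire is FPT in the number of firefighters, and suggested studying other variants of the game. Their algorithm rests on the fact that every solution is a small separator. For a random fire this is no longer true, since an optimal solution need not disconnect anything. Moreover, a strategy is now a decision tree of exponential size, and evaluating it by nested sampling takes time $n^{O(k)}$.

**Our Contributions and Methodology.** We call a network *$\eta$-resistant* if each protectable vertex has probability at least $\eta$ of being impossible to ignite. Our main result (Theorem 13) is a parameterized approximation scheme for these networks. For every graph and every release schedule, it plays a strategy whose expected number of burned vertices is at most $1+\varepsilon$ times that of the best adaptive strategy. It runs in time $(k/\varepsilon\eta)^{k^{O(k)}}n^{O(1)}$.

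For the static problem we improve the time to $(k/\varepsilon\eta)^{O(k)}n^{O(1)}$ (Theorem 14 and Corollary 15). This algorithm uses the contagion only as a black box. It applies to every problem of deleting $k$ independently failing elements to minimize a polynomially bounded expected cost. We then show that some assumption such as resistance is needed: without it, even a factor of $1.001$ is W[1]-hard to achieve (Theorem 16). Since a deterministic fire is not resistant, our results complement those of [3] and do not subsume them.

The starting point is that protecting $k$ vertices amounts to conditioning on an event of probability at least $\eta^k$. The effect of protection can therefore be read off from the low-degree Fourier coefficients of the loss. By hypercontractivity, few of these are large compared with the expected loss. The corresponding *heavy sets* play the role that important separators play in the deterministic game.

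For adaptive strategies, we solve a generalized problem that asks for the value of a position together with a short list of vertices that matter there. We pass these lists backwards through the game. Rare, large outbreaks are sampled often but evaluated coarsely, which keeps the exponent of $n$ independent of $k$.

**Related Work.** For the parameterized complexity of deterministic firefighting, see [2, 3]. Tennenholtz, Caramanis and Mannor [14] study a stochastic game in which infection attempts are repeated in every round. They give an optimal policy for regular trees and bounds for other graphs.

For the static problem on general undirected networks, Babay et al. [1] give a bicriteria algorithm that loses a factor $O(n^{2/3})$ in both the budget and the outbreak size. They obtain better bicriteria bounds when every cut is large or when the expected number of transmitting paths is polynomial. Xie et al. [16] prove NP-hardness and give heuristics for independent cascades, and Wang et al. [15] give data-dependent guarantees. We know of no earlier parameterized approximation scheme for either the static or the adaptive problem.

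Our analytic tools are classical. Bounding low-degree coefficients by hypercontractivity goes back to Kahn, Kalai and Linial [8]. Our search for large coefficients is a variant of those of Goldreich and Levin [6] and Kushilevitz and Mansour [11]. The recursion is related to sparse sampling [9], and the use of several accuracies is in the spirit of multilevel Monte Carlo [5].

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$ and $S+v=S\cup\{v\}$. Throughout, $0<\varepsilon\le 1$ and $0<\eta\le 1/2$. Algorithms may flip coins of any rational bias. By Hoeffding's inequality, $O((M/\xi)^2\log(2/\alpha))$ samples estimate the mean of a variable in $[0,M]$ to within $\xi$, except with probability $\alpha$. We refer to [4] for parameterized complexity.

**Fourier Analysis.** Every $g:\{-1,1\}^U\to\mathbb R$ agrees with a unique multilinear polynomial $\sum_{T\subseteq U}\hat g(T)\prod_{v\in T}x_v$. We need the following form of the Bonami–Beckner inequality.

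**Lemma 1** (see [12, Chapter 9]). *For $0\le\rho\le1$ and uniformly random $x$,*
$$\sum_T\rho^{|T|}\hat g(T)^2\le\big(\mathbb E\,|g(x)|^{1+\rho}\big)^{2/(1+\rho)}.$$

**Random Fires.** We use the triggering model of Kempe, Kleinberg and Tardos [10].

**Definition 2** (Resistant Networks). A *network* consists of an $n$-vertex directed graph, a source $s$, a set $U\not\ni s$ of *protectable* vertices, and an independent random set $X_v$ of in-neighbors for each $v\ne s$. It is *$\eta$-resistant* if $\Pr[X_v=\emptyset]\ge\eta$ for all $v\in U$.

We assume that, for any set $A$, one can compute $\Pr[X_v\cap A=\emptyset]$ in polynomial time. We also assume that one can sample $X_v$ in polynomial time conditioned on being nonempty and disjoint from $A$.

The main example is the *independent cascade* model, in which each in-neighbor $w$ belongs to $X_v$ independently with probability $p_{wv}$. If all $p_{wv}\le1/2$ and $\sum_w p_{wv}\le R$ for all $v\in U$, then the network is $4^{-R}$-resistant. Any network becomes $\eta$-resistant if each vertex is independently immune with probability $\eta$.

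A *scenario* is an outcome $\omega=(X_v)_v$. It determines the burned sets
$$B_0=\{s\},\qquad B_t=B_{t-1}\cup\{v: X_v\cap B_{t-1}\neq\emptyset\}.$$
The *history* at the start of round $t$ is $(B_0,\dots,B_{t-1})$. We write $\omega^{-S}$ for the scenario obtained by emptying $X_v$ for all $v\in S$. Protecting a set $S$ of unburned vertices replaces $\omega$ by $\omega^{-S}$ and leaves the past unchanged.

Let $P_h$ be the law of $\omega$ conditioned on a history $h=(B_0,\dots,B_{t-1})$. This is again a product measure. The only condition on an unburned vertex $v$ is that $X_v\cap B_{t-2}=\emptyset$, where $B_{-1}=\emptyset$. Therefore
$$P_h[X_v=\emptyset]\ge\eta\quad\text{for every unburned } v\in U.\tag{1}$$

**Stochastic Firefighting.** A *strategy* chooses, at the start of round $t_i$, either to protect one unburned vertex of $U$ or to discard firefighter $i$. The choice may depend on the history and on the earlier choices.

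> **Stochastic Firefighting** — *Parameters:* $k$, $1/\varepsilon$, $1/\eta$
>
> *Input:* An $\eta$-resistant network, rounds $1\le t_1\le\dots\le t_k\le n$, and a polynomial-time computable loss $\ell$ from vertex sets to $[1,W]$.
>
> *Task:* Play a (randomized) strategy with $\mathbb E\,\ell(B_n)\le(1+\varepsilon)\,\mathrm{OPT}$, where OPT is the least expected loss of any strategy.

For the number of burned vertices we take $\ell(B)=|B|$ and $W=n$. For a critical set $C$, we take $\ell(B)=W$ if $B$ meets $C$, and $\ell(B)=1$ otherwise. If $p^*$ is the least possible probability that the fire reaches $C$, then a solution achieves probability at most $(1+\varepsilon)p^*+\varepsilon/(W-1)$.

## 3 The Parameterized Complexity of Stochastic Firefighting

We develop heavy sets in Section 3.1 and use them for the adaptive game in Section 3.2. Section 3.3 gives the faster static algorithm, and Section 3.4 gives the lower bounds.

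### 3.1 Heavy Sets

**Definition 3** (Deletion Systems). A *deletion system* consists of a set $U$ of $N$ elements, failure probabilities $q_v\ge\eta$, and a randomized procedure $\mathrm{Sim}$ that maps subsets of $U$ to numbers in $[1,W]$. Let $Z$ contain each $v$ independently with probability $q_v$. The *cost* of deleting $R\subseteq U$ is $f(R)=\mathbb E\,\mathrm{Sim}(R\cup Z)$.

A failure of probability $q_v$ is the union of two independent failures, of probabilities $\eta$ and $(q_v-\eta)/(1-\eta)$. We absorb the second into Sim, and so assume that $q_v=\eta$ for all $v$.

For $x\in\{-1,1\}^U$, let $Z_x$ contain each $v$ independently with probability $\eta(1-x_v)\in\{0,2\eta\}$. Put $g(x)=\mathbb E\,\mathrm{Sim}(Z_x)$. One call to Sim gives an unbiased sample of $g(x)$. We set
$$\mu=f(\emptyset),\qquad \rho=\frac1{1+\ln W},\qquad \theta=\rho\Big(\frac{\varepsilon\eta}{4k}\Big)^2,\qquad w(T)=\rho^{|T|}\hat g(T)^2 .$$

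**Definition 4** (Heavy Sets). A set $T$ with $1\le|T|\le k$ is *heavy* if $w(T)\ge\theta^{|T|}\mu^2$. Equivalently, $|\hat g(T)|\ge(\varepsilon\eta/4k)^{|T|}\mu$.

We first show that every useful deletion contains a heavy set.

**Lemma 5.** *We have $\hat g(\emptyset)=\mu$. If $|R|\le k$ and $R$ contains no heavy set, then $|f(R)-\mu|\le\varepsilon\mu/3$.*

*Proof.* Suppose that each $v$ is deleted independently with probability $y_v$. The expected value of Sim is a multilinear polynomial in $y$. Substituting $y_v=\eta(1-x_v)$ gives a multilinear polynomial in $x$ that agrees with $g$ on the cube, so it is the Fourier expansion of $g$.

We evaluate this polynomial at $x_v=1-1/\eta$ for $v\in R$ and $x_v=0$ elsewhere. This corresponds to $y_v=1$ on $R$ and $y_v=\eta$ elsewhere, so
$$f(R)=\sum_{T\subseteq R}(1-1/\eta)^{|T|}\,\hat g(T).$$
Taking $R=\emptyset$ proves the first claim. If $R$ contains no heavy set, then
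$$|f(R)-\mu|\le\mu\sum_{\emptyset\ne T\subseteq R}\Big(\frac{\varepsilon}{4k}\Big)^{|T|}\le\mu\,(e^{\varepsilon/4}-1)\le\frac{\varepsilon\mu}{3}.\qquad\blacksquare$$

Next, heavy sets are few, even when $\mu$ is much smaller than $W$.

**Lemma 6.** $\sum_T w(T)\le 8\mu^2$.

*Proof.* Since $1\le g\le W$ and $\mathbb E g=\mu\ge1$, we have $\mathbb E g^{1+\rho}\le W^\rho\mu\le e\mu^{1+\rho}$. Lemma 1 bounds the sum by $e^2\mu^2$. ∎

We will use the next lemma recursively, so it is essential that the number of calls is only polylogarithmic in $N$.

**Lemma 7.** *There is an algorithm that returns, for each $j\in[k]$, at most $27\theta^{-j}$ sets of size $j$. With probability at least $1-\alpha$, these include all heavy sets. It makes $\theta^{-O(k)}W^4\log^2(2N)\log(2/\alpha)$ calls to Sim, with polynomial overhead per call.*

*Proof.* For $A\subseteq U$, let $\sigma(A)=\sum_{T\subseteq A}w(T)$. Draw independent pairs $(x_v,x'_v)$ of uniform signs, with correlation $\rho$ for $v\in A$ and correlation $0$ for $v\notin A$. Expanding both factors gives $\mathbb E[g(x)g(x')]=\sigma(A)$. Thus two calls to Sim give an unbiased sample of $\sigma(A)$ in $[1,W^2]$.

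By repeated halving, we form partitions $\mathcal P_0=\{U\},\mathcal P_1,\dots,\mathcal P_d$, where $d=\lceil\log_2N\rceil$ and $\mathcal P_d$ consists of singletons. The *pattern* of $T$ at level $i$ is the set of blocks of $\mathcal P_i$ that $T$ meets. By inclusion–exclusion, the total weight of the sets with pattern $\mathcal A$ is
$$b(\mathcal A)=\sum_{\mathcal B\subseteq\mathcal A}(-1)^{|\mathcal A|-|\mathcal B|}\,\sigma\Big(\bigcup\mathcal B\Big).$$

We first compute an estimate $\tilde\mu$ of $\mu$ to within $1/10$. Since $\mu\ge1$, we have $0.405\mu^2\le\tilde\mu^2/2\le0.605\mu^2$.

Now fix $j$ and go through the levels, starting from the pattern $\{U\}$. We estimate the weight of each current pattern to within $\theta^j/10$, and keep it if the estimate is at least $\theta^j\tilde\mu^2/2$. Each kept pattern has at most $3^j$ refinements at the next level, and we continue with those that have at most $j$ blocks. At level $d$ the patterns are sets, and we return the kept ones of size $j$.

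Suppose that all estimates are accurate. Every pattern of a heavy set of size $j$ has estimate at least $0.9\theta^j\mu^2$, so it is kept. Every kept pattern has weight at least $0.3\theta^j\mu^2$. Each set has exactly one pattern per level, so Lemma 6 shows that at most $27\theta^{-j}$ patterns are kept per level. If this bound is ever exceeded, we stop and return nothing.

There are $\theta^{-O(k)}(d+1)$ values of $\sigma$ to estimate, each to within $2^{-k}\theta^k/10$. Hoeffding's inequality and a union bound give the stated number of calls. ∎

### 3.2 The FPT Algorithm

We round $W$ up to a power of two and put $t_{k+1}=n+1$. Let $h$ be a history at the start of round $t_i$, and let $S\subseteq U$ be unburned in $h$. We use two value functions.

- $\mathsf V_i(h,S)$, for $|S|\le i-1$, is the optimal expected loss when $S$ is protected and firefighter $i$ is about to be placed.
- $\mathsf Q_i(h,S)$, for $|S|\le i$, is the optimal expected loss when $S$ is protected just after that move.

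Given the play so far, the sets $X_v$ with $v\notin S$ are distributed as under $P_h$. Writing $H_{i+1}(\omega)$ for the history of $\omega$ at the start of round $t_{i+1}$, we obtain
$$\mathsf V_i(h,S)=\min_v\mathsf Q_i(h,S+v),\qquad \mathsf Q_i(h,S)=\mathbb E_{\omega\sim P_h}\,\mathsf V_{i+1}\big(H_{i+1}(\omega^{-S}),S\big).\tag{2}$$
The minimum ranges over the legal moves, including the empty one. The function $\mathsf V_{k+1}$ is the loss of the final burned set, and $\mathrm{OPT}=\mathbb E\,\mathsf V_1(H_1(\omega),\emptyset)$. All values lie in $[1,W]$.

A direct evaluation of (2) loses a polynomial factor at each of the $k$ stages, for two reasons: there are $n$ moves, and a relative estimate of an expectation may need $W$ samples. We address both by solving a generalized problem.

**Definition 8** (Reports). Let $\Phi$ be one of the functions $\mathsf V_i(h,\cdot)$ or $\mathsf Q_i(h,\cdot)$, and let $D$ be in its domain. Let $0<\delta\le1$, and let $u\in[1,W]$ be a power of two. A *$(\delta,u)$-report for $\Phi$ at $D$* is a number $a\ge0$ together with a list $\Lambda\subseteq U$ such that:

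- **(R1)** $|a-\Phi(D)|\le\delta(\Phi(D)+u)$.
- **(R2)** $\Phi(S)\ge\Phi(D)-\delta(\Phi(D)+u)$ for every $S\supseteq D$ in the domain with $(S\setminus D)\cap\Lambda=\emptyset$.

The list addresses the first difficulty, because further protections outside it are of little use. The scale $u$ addresses the second, because reports at a coarse scale will be cheap. We now describe how to compute a report with failure probability at most $\alpha$.

**Phase 0 — The Final Position.** The function $\mathsf V_{k+1}(h,\cdot)$ is constant. We return its value and the empty list.

**Phase 1 — The Fire Spreads.** Here we compute a report for $\mathsf Q_i(h,\cdot)$ at $D$ from reports for $\mathsf V_{i+1}$. Put
$$J=\log_2(W/u),\qquad u_j=2^ju,\qquad \delta'=\frac{\delta\eta^k}{500},\qquad\gamma=\frac{\delta\eta^k}{20k}.$$
We cut the range of values into *slices*:
$$\varphi_0(z)=\min\{\max\{z,0\},u\},\qquad \varphi_j(z)=\min\{\max\{z-u_{j-1},0\},u_{j-1}\}\quad(1\le j\le J).$$
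Each $\varphi_j$ is nondecreasing and 1-Lipschitz. Their maxima sum to $W$, and $\sum_j\varphi_j(z)=z$ on $[0,W]$.

Given a scenario in which $X_v=\emptyset$ for all $v\in D$, *experiment $j$* does the following.

- It runs the fire from $h$ to the history $h'$ at the start of round $t_{i+1}$.
- It recursively computes a $(\delta',u_j)$-report $(a_j,\Lambda_j)$ for $\mathsf V_{i+1}(h',\cdot)$ at $D$, with failure probability $\delta'/W$.
- It outputs $y_j=\varphi_j(a_j)$ and $\Lambda_j$.

For $S\supseteq D$, we write $\mathbb E_S$ for the expectation over the coins of the experiments and the scenario $\omega^{-S}$, where $\omega\sim P_h$. The recursive report is always requested at $D$, whatever $S$ is. Define
$$\bar y=\sum_j\mathbb E_D\,y_j,\qquad m(v)=\sum_j\mathbb E_D\big[y_j\,\mathbf 1\{v\in\Lambda_j\}\big].$$

A vertex can matter because it changes the fire before the next move, or because it is likely to matter after that move. We collect the two kinds separately, with total failure probability at most $\alpha$.

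1. For each $j$, we form a deletion system on the unburned vertices of $U\setminus D$, with $q_v=P_h[X_v=\emptyset]$. By (1), $q_v\ge\eta$. The procedure $\mathrm{Sim}(Z)$ empties $X_v$ on $D\cup Z$. It draws $X_v$ from $P_h$ for the other unburned vertices, conditioned on being nonempty if $v$ is an element of the system with $q_v<1$. It then runs experiment $j$ and returns $1+y_j/u\in[1,1+2^j]$. The cost of $R$ in this system is $1+\mathbb E_{D\cup R}\,y_j/u$. We apply Lemma 7 with $\delta/(10(J+1))$ in place of $\varepsilon$, and let $\Gamma_j$ be the union of the returned sets.

2. By repeating each experiment under $\mathbb E_D$, we compute an estimate $a$ of $\bar y$ and an estimate of every $m(v)$, all to within $\gamma u$. We let $\Gamma$ consist of the vertices whose estimate is at least $2\gamma(a+u)$.

We return $a$ and $\Lambda=\Gamma\cup\Gamma_0\cup\dots\cup\Gamma_J$.

**Phase 2 — The Firefighter Moves.** Here we compute a report for $\mathsf V_i(h,\cdot)$ at $D$. We first compute a $(\delta/4,u)$-report $(a_*,\Lambda_*)$ for $\mathsf Q_i(h,\cdot)$ at $D$, with failure probability $\alpha/2$. For each legal move $v\in\Lambda_*\setminus D$, we compute a $(\delta/4,u)$-report $(a_v,\Lambda_v)$ for $\mathsf Q_i(h,\cdot)$ at $D+v$, with failure probability $\alpha/(2|\Lambda_*|)$.

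We return the smallest of these estimates and the union of all these lists. The *recommended move* is one that attains the smallest estimate, where $a_*$ stands for the empty move.

#### Correctness of the Algorithm

We first show that a coarse estimate suffices for a high slice.

**Lemma 9.** *For every $z\in[0,W]$ there are $e_0,\dots,e_J\ge0$ with $\sum_je_j\le24\delta'(z+u)$, such that $|z'-z|\le\delta'(z+u_j)$ implies $|\varphi_j(z')-\varphi_j(z)|\le e_j$.*

*Proof.* Note that $\delta'\le1/5$. If $j\ge1$ and $z\le u_j/4$, then $z'\le u_{j-1}$, so $\varphi_j$ vanishes at both points. If $z\ge2u_j$, then $z'\ge u_j$, so $\varphi_j$ is maximal at both points. In these two cases we take $e_j=0$.

Otherwise $|z'-z|\le3\delta'u_j$, and we take $e_j=3\delta'u_j$. Every such index has $j=0$ or $u_j<4z$. Hence the sum is at most $3\delta'(u+8z)$. ∎

**Lemma 10.** *Suppose that the recursive calls meet their specification. Then Phase 1 returns a $(\delta,u)$-report with probability at least $1-\alpha$.*

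*Proof.* Assume that Steps 1 and 2 succeed. Write $Q=\mathsf Q_i(h,D)$ and $\Delta=\delta(Q+u)$. Let $z=\mathsf V_{i+1}(h',D)$, so that $\mathbb E_D\,z=Q$.

Fix $h'$. If the report in experiment $j$ is correct, then $|y_j-\varphi_j(z)|\le e_j$ by Lemma 9. Each report is incorrect with probability at most $\delta'/W$, and the maxima of the slices sum to $W$. Incorrect reports therefore contribute an expected error of at most $\delta'\le\delta'u$. Averaging over $h'$ gives
$$|\bar y-Q|\le25\delta'(Q+u)\le\Delta/20.\tag{3}$$
Since $|a-\bar y|\le\gamma u\le\Delta/20$, this proves (R1). It also shows that $\bar y+u$ and $a+u$ are at most $1.1(Q+u)$.

For (R2), let $S\supseteq D$ be such that $R=S\setminus D$ avoids $\Lambda$. Fix a history $h'$ of $\omega^{-S}$, and note that $S$ is unburned in it. If report $j$ is correct and $R$ avoids $\Lambda_j$, then its property (R2) and Lemma 9 give
$$\varphi_j\big(\mathsf V_{i+1}(h',S)\big)\ge\varphi_j(z)-e_j\ge y_j-2e_j.$$
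In all other cases the left side is at least $0$. We sum over $j$, account for incorrect reports as before, and take expectations. By (2),
$$\mathsf Q_i(h,S)\ \ge\ \sum_j\mathbb E_S\,y_j\ -\ \sum_{v\in R}\sum_j\mathbb E_S\big[y_j\mathbf 1\{v\in\Lambda_j\}\big]\ -\ 49\delta'\,\mathbb E_S[z+u].\tag{4}$$

Since $R$ avoids $\Gamma_j$, it contains no heavy set of the $j$-th system. Lemma 5 gives
$$|\mathbb E_S\,y_j-\mathbb E_D\,y_j|\le\frac{\delta}{30(J+1)}\,(\mathbb E_D\,y_j+u).$$
So the first term of (4) is at least $\bar y-\delta(\bar y+u)/30\ge\bar y-\Delta/10$.

The law of $\omega^{-S}$ is that of $\omega^{-D}$ conditioned on $X_v=\emptyset$ for all $v\in R$. By (1), this event has probability at least $\eta^k$. Hence $\mathbb E_S\,Y\le\eta^{-k}\,\mathbb E_D\,Y$ for every nonnegative $Y$.

Each $v\in R$ lies outside $\Gamma$, so $m(v)\le3\gamma(a+u)$. The second term of (4) is therefore at most $3k\eta^{-k}\gamma(a+u)\le\Delta/5$. The third is at most $49\delta'\eta^{-k}(Q+u)\le\Delta/10$. Together with (3), these bounds give $\mathsf Q_i(h,S)\ge Q-\Delta$. ∎

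**Lemma 11.** *If all reports used in Phase 2 are correct, then it returns a $(\delta,u)$-report. Moreover, the recommended move $v$ satisfies*
$$\mathsf Q_i(h,D+v)+u\le(1+2\delta)\,(\mathsf V_i(h,D)+u).$$

*Proof.* We omit $i$ and $h$. Put $\beta=\delta/4$ and $\psi(z)=z-\beta(z+u)$, which is increasing in $z$. Let $M$ be the least true value of $\mathsf Q$ among the sets at which reports were requested. Clearly $M\ge\mathsf V(D)$.

Let $S\supseteq D$ be such that $S\setminus D$ avoids the returned list, and consider any legal move $v$ from $S$.

- If $v\in\Lambda_*\setminus D$, then $(S+v)\setminus(D+v)$ avoids $\Lambda_v$. So $\mathsf Q(S+v)\ge\psi(\mathsf Q(D+v))$.
- Otherwise $(S+v)\setminus D$ avoids $\Lambda_*$. So $\mathsf Q(S+v)\ge\psi(\mathsf Q(D))$.

It follows that $\mathsf V(S)\ge\psi(M)\ge\psi(\mathsf V(D))$, which proves (R2).

Taking $S=D$ gives $\psi(M)\le\mathsf V(D)\le M$, and in particular $(1-\beta)(M+u)\le\mathsf V(D)+u$. The returned estimate satisfies $\psi(M)\le a\le M+\beta(M+u)$. Therefore
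$$|a-\mathsf V(D)|\le2\beta(M+u)\le\delta(\mathsf V(D)+u),$$
which is (R1).

Finally, the recommended move has
$$(1-\beta)(\mathsf Q(D+v)+u)\le a+u\le(1+\delta)(\mathsf V(D)+u),$$
and $(1+\delta)/(1-\beta)\le1+2\delta$. ∎

By downward induction on $i$, Lemmas 10 and 11 show that every call meets its specification.

#### Running Time Analysis

Let $\lambda=1+\ln(nW)$ and $K=k\lambda/(\delta\eta)\ge2$. Let $\tau$ be a fixed polynomial in the input size that bounds the cost of one simulation and its bookkeeping.

**Lemma 12.** *There is $c=k^{O(k)}$ such that every report has at most $K^c$ vertices in its list and is computed in time $K^c\,(W/u)^4\log(2/\alpha)\,\tau$.*

*Proof.* The claim holds in Phase 0 with a constant exponent. We show that each further phase multiplies the exponent by $O(k)$. There are $2k$ such phases. Suppose that the recursive calls satisfy the claim with exponent $c\ge1$.

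In Phase 1, passing from $\delta$ to $\delta'$ replaces $K$ by $K^{O(k)}$. So each $\Lambda_j$ has size at most $L=K^{O(kc)}$, and $\sum_vm(v)\le L\bar y$. When the estimates are accurate, we have $\bar y\le a+u$, and every $v\in\Gamma$ has $m(v)\ge\gamma(a+u)$. Thus $|\Gamma|\le L/\gamma$. If $\Gamma$ is larger, then an estimate has failed, and we truncate it to this size. By Lemma 7, each $\Gamma_j$ has size $K^{O(k)}$. This bounds the list.

Step 1 runs experiment $j$ at most $K^{O(k)}2^{4j}\log(2/\alpha)$ times, by Lemma 7. Step 2 estimates at most $n+1$ means of variables in $[0,u_j]$ to within $\gamma u/(J+1)$, all from the same runs. It needs $K^{O(k)}2^{2j}\log(2/\alpha)$ runs. One run costs $K^{O(kc)}(W/u_j)^4\tau$. The number of runs and their cost balance, because
$$2^{4j}\,(W/u_j)^4=(W/u)^4 .$$
Summing over the $J+1\le2\lambda$ slices gives the claim with exponent $O(kc)$.

Phase 2 requests $K^{O(c)}$ reports at the same scale $u$. Each has precision $\delta/4$ and failure probability at least $\alpha/K^{O(c)}$. This gives exponent $O(c)$. ∎

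We can now state the main result.

**Theorem 13.** *Stochastic Firefighting can be solved in time $(k/\varepsilon\eta)^{k^{O(k)}}(nW)^{O(1)}$. In particular, on $\eta$-resistant networks, the expected number of burned vertices can be brought within a factor $1+\varepsilon$ of the adaptive optimum in time $(k/\varepsilon\eta)^{k^{O(k)}}n^{O(1)}$.*

*Proof.* When firefighter $i$ is released in position $(h,D)$, we run Phase 2 with $u=1$, $\delta=\varepsilon/(10k)$ and $\alpha=\delta/W$. We then play the recommended move $v$.

All values are at least $1$. So Lemma 11 gives $\mathsf Q_i(h,D+v)\le(1+4\delta)\mathsf V_i(h,D)$ unless the call fails, and failure adds at most $\alpha W=\delta$ to the expectation. By (2), the expected value of the position grows by a factor of at most $1+5\delta$ from one stage to the next. The expected loss is therefore at most $(1+5\delta)^k\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}$.

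The time bound follows from Lemma 12 and the inequality $\lambda^c\le c!\,e^{\lambda}=c!\,e\,nW$. ∎

### 3.3 A Faster Algorithm for the Static Problem

When all deletions are made at once, we can branch on heavy sets directly. This works for every deletion system and needs no monotonicity. It also allows any side constraint that is preserved under taking subsets, such as a budget on deletion costs.

**Theorem 14.** *Given a deletion system, one can compute a family $\mathcal L$ of at most*
$$\big(880\,k^2(1+\ln W)/\varepsilon^2\eta^2\big)^k$$
*sets such that, with probability at least $9/10$, every $S$ with $|S|\le k$ has a subset $D\in\mathcal L$ with $f(D)\le(1+\varepsilon/2)f(S)$.*

*Consequently, with probability at least $2/3$, one can minimize $f$ to within a factor $1+\varepsilon$ over any efficiently recognizable, subset-closed family of sets of size at most $k$. The algorithm makes $(k/\varepsilon\eta)^{O(k)}W^5\log^2(2N)$ calls to Sim, with polynomial overhead per call.*

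*Proof.* We build a search tree whose root is $\emptyset$. At a node $D$, we apply Lemma 7 to the system on $U\setminus D$ with the procedure $Z\mapsto\mathrm{Sim}(D\cup Z)$. The children of $D$ are the sets $D\cup T$, where $T$ is returned and $|D\cup T|\le k$. Let $\mathcal L$ be the family of all nodes.

Let $s_r$ be the maximum size of a subtree whose root has $k-r$ elements. Then $s_0=1$ and
$$s_r\le1+\sum_{j=1}^r27\theta^{-j}s_{r-j}.$$
Since $27\sum_{j\ge1}55^{-j}=1/2$, induction gives $s_r\le(55/\theta)^r$. For $r=k$ this is the stated bound. We use failure probability $(\theta/55)^k/10$ at each node.

Suppose that no call fails. Given $S$, let $D$ be an inclusionwise maximal node contained in $S$. Then $S\setminus D$ contains no heavy set of the system at $D$. Lemma 5 gives $f(S)\ge(1-\varepsilon/3)f(D)$, and so $f(D)\le(1+\varepsilon/2)f(S)$.

To minimize $f$, we estimate the cost of each feasible $D\in\mathcal L$ to within $\varepsilon/4$ and return the best. Since $f\ge1$, the result is within a factor $1+\varepsilon$ of the optimum. The number of calls is $\theta^{-O(k)}W^4\log^2(2N)$, and $(1+\ln W)^{O(k)}\le k^{O(k)}W$. ∎

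**Corollary 15.** *The following problems have randomized $(1+\varepsilon)$-approximation algorithms that run in time $(k/\varepsilon\eta)^{O(k)}n^{O(1)}$.*

1. *Delete at most $k$ edges to minimize the expected outbreak size, in a directed or undirected graph whose edges transmit independently with probabilities at most $1-\eta$.*
2. *Protect at most $k$ vertices in advance to minimize the expected outbreak size, in an $\eta$-resistant network.*

*Proof.* For the first problem, the elements are the edges, with $q_e=1-p_e$. The procedure $\mathrm{Sim}(Z)$ counts the vertices reachable from $s$ after removing $Z$.

For the second, the elements are the protectable vertices, with $q_v=\Pr[X_v=\emptyset]$. The procedure draws a scenario as in Step 1 of Phase 1 and counts the burned vertices. In both cases $W=n$. ∎

### 3.4 No Approximation Scheme Without Resistance

We now show that both $\eta$ and $\varepsilon$ have to be treated as parameters.

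**Theorem 16.** *Consider the independent cascade model with $\ell(B)=|B|$, and either of the schedules $t_i=i$ and $t_i=1$. Unless every problem in W[1] has a randomized FPT algorithm, there is no computable function $F$ for which Stochastic Firefighting can be solved*

1. *for $\varepsilon=10^{-3}$ in time $F(k)\,(n/\eta)^{O(1)}$, or*
2. *for $\eta=1/2$ in time $F(k)\,(n/\varepsilon)^{O(1)}$.*

*Proof.* In both constructions, arcs have probability $1$ and vertices are unprotectable unless stated otherwise. The source leads to a vertex $s'$ by a path of $k$ arcs. All firefighters are therefore placed before any random event occurs, so a strategy simply chooses a (possibly random) set $S$.

*Part 1.* We reduce from Directed Multicut with four terminal pairs $(a_i,b_i)$. It asks for at most $k$ non-terminal vertices that meet every $a_i$–$b_i$ path for all $i$, and it is W[1]-hard in $k$ [13]. By attaching new terminals and keeping the old ones undeletable, we may assume that the eight terminals are distinct, that no $a_i$ has an in-arc, and that no $b_i$ has an out-arc.

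We add the arcs $a_i\to b_j$ for all $i\ne j$. We also add a vertex $r$, and arcs $s'\to a_i$ and $b_i\to r$ of probability $1/2$. Each deletable vertex $v$ is split into an arc $v^-\to v^+$ of probability $1-\eta$, with $v^+$ protectable. Let $n_0$ be the number of vertices so far. We attach $M=10^4n_0$ new out-neighbors to $r$ and set $\eta=1/M$.

Suppose first that all split arcs transmit. Let $I$ and $I'$ be the index sets of the transmitting arcs $s'\to a_i$ and $b_i\to r$. If either is empty, $r$ does not burn. Otherwise $r$ burns, unless $I=I'=\{i\}$ and $S$ separates the pair $i$. So if $S$ separates $c$ pairs, then $r$ burns with probability $(225-c)/256$. Failures of split arcs lower this probability by at most $10^{-4}$.

If a multicut exists, then $\mathrm{OPT}\le M(221/256+10^{-4})$. A strategy that fails to choose a multicut with probability $p$ has expected loss at least $M((221+p)/256-10^{-4})$. For a $1.001$-approximate strategy this forces $p<1/3$. We can thus find a multicut with probability at least $2/3$ and verify it.

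*Part 2.* We reduce from Clique on regular graphs, which is W[1]-hard [4, Chapter 13]. Let $H$ be $d$-regular with $m$ edges. Each vertex of $H$ is protectable and receives an arc of probability $1/2$ from $s'$. Each edge of $H$ becomes a new vertex, with arcs from its two endpoints.

An edge-vertex burns with probability $3/4$, $1/2$ or $0$ when it has zero, one or two protected endpoints. Extra protections never increase the loss, so we may assume that $|S|=k$. If $S$ spans $e(S)$ edges of $H$, then the expected number of burned edge-vertices is $(3m-kd-e(S))/4$. The contribution of the other vertices does not depend on $S$.

For $\varepsilon=1/(20n)$, the expected loss exceeds OPT by at most $1/20$. Every set that does not maximize $e(S)$ exceeds it by at least $1/4$. So with probability at least $4/5$, the chosen set is a clique whenever a $k$-clique exists. ∎

## 4 Summary and Conclusions

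We gave a parameterized approximation scheme for adaptive firefighting against a random fire on arbitrary resistant networks, and a faster scheme for static vaccination and edge deletion. We also showed that the running time cannot be polynomial in $1/\eta$ or $1/\varepsilon$. The algorithms replace small separators by heavy sets, which exist for any bounded objective under independent failures.

Three questions remain open. Can the doubly exponential dependence on $k$ in Theorem 13 be reduced to that of the static case? Does the theorem still hold if a firefighter may be held back and placed in any later round? Finally, Part 1 of Theorem 16 uses directed arcs. Is resistance needed at all on undirected networks?
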